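\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\ave}[1]{\left\langle#1\right\rangle}

\begin{document}

\title[Pair correlation of lacunary sequences: a short proof]{A short proof of Poisson pair correlation for real-valued lacunary sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rudnick and Technau proved that almost every dilation of a lacunary sequence of positive reals has Poissonian pair correlation modulo one. This note gives a short, self-contained proof, with no harmonic analysis and no counting of solutions to Diophantine inequalities. The one estimate required comes from integrating a periodic function of mean zero over an interval and discarding the complete periods.
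\end{abstract}
\maketitle

\section{Introduction}

Uniform distribution modulo one of a real sequence $\{\theta_x\}_{x=1}^\infty$ concerns the number of its terms in arcs of fixed length. The \emph{pair correlation} examines the first $N$ terms on the finer scale of their mean spacing $1/N$. Writing $\|\cdot\|$ for the distance to the nearest integer, put
\[
R_2(s,N)=\frac1N\,\#\Big\{1\le x\ne y\le N:\ \|\theta_x-\theta_y\|\le \frac sN\Big\}.
\]
The pair correlation is \emph{Poissonian} if $R_2(s,N)\to 2s$ as $N\to\infty$ for every $s>0$, as happens almost surely for independent uniform points. The equivalent formulation with arbitrary intervals or test functions is recalled in \S~\ref{sec:prep}.

The metric theory takes $\theta_x=\alpha a(x)$ and asks what happens for Lebesgue almost all $\alpha$. For integer sequences it begins with Rudnick and Sarnak \cite{RS}, who treated polynomials, and Rudnick and Zaharescu \cite{RZ}, who treated lacunary sequences; see \cite{ALL} for a general criterion. Our subject is sequences of positive \emph{reals} which are lacunary, meaning that for some $C>1$,
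\[
a(x+1)\ge C a(x)\qquad (x\ge 1).
\]

\begin{thm}[Rudnick and Technau \cite{RT}]\label{thm:lacunary}
For every lacunary sequence $\{a(x)\}_{x=1}^\infty$ of positive reals, and for almost all $\alpha\in\R$, the sequence $\{\alpha a(x)\}_{x=1}^\infty$ has Poissonian pair correlation.
\end{thm}

The proof in \cite{RT} smooths the count, expands it in a Fourier series, truncates, and then bounds the number of integer six-tuples with
\[
|n_1(a(x_1)-a(y_1))-n_2(a(x_2)-a(y_2))|<N^\varepsilon
\]
by a case analysis. Chaubey and Yesha \cite{CY} extended this method to all higher correlations. Aistleitner, El-Baz and Munsch \cite{AEM} obtained a criterion for general real sequences by relating such inequalities to moments of the zeta function; see also \cite{KW}.

We avoid this counting problem, and reduce the theorem to a single mixing estimate. For $1\le y<x$ and $0<t\le 1/2$, let
\[
\chi^t_{x,y}(\alpha)=\begin{cases}1,&\|\alpha(a(x)-a(y))\|\le t,\\ 0,&\text{otherwise.}\end{cases}
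\]
For an interval $J$ of length one, the estimate is
\begin{equation}\label{mix}\tag{M}
\Big|\int_J \chi^u_{x',y'}(\alpha)\,\big(\chi^t_{x,y}(\alpha)-2t\big)\,d\alpha\Big|\ll t\,C^{x'-x},
\end{equation}
uniformly in $1\le y<x$, $1\le y'<x'\le x$ and $0<t,u\le 1/2$.

\begin{thm}\label{thm:reduction}
Let $C>1$, and let $\{a(x)\}_{x=1}^\infty$ be a real sequence satisfying \eqref{mix} on $J$. Then $\{\alpha a(x)\}_{x=1}^\infty$ has Poissonian pair correlation for almost all $\alpha\in J$.
\end{thm}

The closest earlier argument is that of Aistleitner and Baker \cite{AB} for a different problem, the powers $\alpha^n$ of a random $\alpha>1$. Two devices used below appear in \cite[\S~2]{AB}: grouping the pairs by their larger index, and bounding the second moment of a group with the triangle inequality (in a lemma for which they credit earlier ideas of Baker). They decorrelate distant groups by a martingale approximation, a method applied to the pair correlation of lacunary sequences by Berkes, Philipp and Tichy \cite{BPT}. In \cite{AB} this involves smoothing, blocks, a filtration and Fourier series. The point of this note is that for dilations none of these is needed, because \eqref{mix} controls both the size of each group and the correlation between groups. Estimates of the type \eqref{mix} are themselves classical. For a recent instance with $a(x)$ a geometric progression see \cite[\S~4]{HW}, and for the use of mixing in the pair correlation of orbits of interval maps see \cite{BT}.

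In \S~\ref{sec:pc} we deduce from \eqref{mix} a variance bound $O(N^{-1}\log N)$, slightly sharper than the bound $O(N^{-1+\varepsilon})$ obtained for smooth counts in \cite{RT,CY}. Theorem~\ref{thm:reduction} follows in \S~\ref{sec:ae} by the usual subsequence argument, as in \cite{RS,RT}. In \S~\ref{sec:lacunary} we check \eqref{mix} for lacunary sequences, which gives Theorem~\ref{thm:lacunary}. None of the cited results is used in the proofs.

\section{The pair correlation function}\label{sec:pc}

Assume \eqref{mix}, take $\theta_x=\alpha a(x)$, and write $\ave{X}=\int_J X(\alpha)\,d\alpha$. Fix $s>0$, let $N\ge\max(2,4s)$, and set $t=s/N\le 1/4$. Implied constants depend only on $s$, $C$ and the constant in \eqref{mix}. For $1\le x\le N$ put
\[
Z_x=\sum_{1\le y<x}\chi^t_{x,y},\qquad Y_x=\sum_{1\le y<x}\big(\chi^t_{x,y}-2t\big)=Z_x-2t(x-1).
\]
Thus $Z_x$ counts the earlier points within distance $t$ of $\theta_x$ modulo one, and
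\begin{equation}\label{eq:groups}
R_2(s,N)=\frac2N\sum_{x=1}^N Z_x=2s-\frac{2s}N+\frac2N\sum_{x=1}^N Y_x .
\end{equation}

\subsection{The expected value}
The function $\chi^{1/2}_{2,1}$ is identically $1$, so a special case of \eqref{mix} is
\begin{equation}\label{eq:mean}
\ave{\chi^v_{x,y}}=2v+O(vC^{-x})\qquad (1\le y<x,\quad 0<v\le 1/2).
\end{equation}

\subsection{The variance}
\begin{prop}\label{prop:variance}
If \eqref{mix} holds, then
\[
\ave{|R_2(s,N)-2s|^2}\ll\frac{\log N}{N}.
\]
\end{prop}

\begin{proof}
We bound $\ave{Y_{x'}Y_x}$, for $1\le x'\le x\le N$, in two ways.

First, it is a sum of at most $N^2$ terms
\[
\ave{\chi^t_{x',y'}(\chi^t_{x,y}-2t)}-2t\ave{\chi^t_{x,y}-2t},
\]
each of which is $O(tC^{x'-x})$ by \eqref{mix} and \eqref{eq:mean}. Since $Nt=s$,
\begin{equation}\label{eq:far}
|\ave{Y_{x'}Y_x}|\ll NC^{x'-x}.
\end{equation}

Second, if $\theta_y$ and $\theta_z$ both lie within $t$ of $\theta_x$ modulo one, then they lie within $2t$ of each other. Hence
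\[
Z_x^2=Z_x+2\sum_{z<y<x}\chi^t_{x,z}\,\chi^t_{x,y}\le Z_x+2\sum_{z<y<x}\chi^{2t}_{y,z}\,\chi^t_{x,y},
\]
where the sums are over $y$ and $z$. By \eqref{mix} with $(x',y',u)=(y,z,2t)$, followed by \eqref{eq:mean},
\[
\ave{\chi^{2t}_{y,z}\,\chi^t_{x,y}}=2t\ave{\chi^{2t}_{y,z}}+O(tC^{y-x})\ll t^2+tC^{y-x}.
\]
Also $\ave{Z_x}\ll Nt$ by \eqref{eq:mean}, so
\[
\ave{Z_x^2}\ll Nt+N^2t^2+Nt\sum_{y<x}C^{y-x}\ll 1 .
\]
As $|Y_x-Z_x|\le 2s$, we get $\ave{Y_x^2}\ll1$ for every $x\le N$, and Cauchy--Schwarz gives
\begin{equation}\label{eq:near}
|\ave{Y_{x'}Y_x}|\ll 1.
\end{equation}

Now use \eqref{eq:near} when $h=x-x'$ is at most $\log N/\log C$, and \eqref{eq:far} otherwise:
\[
\ave{\Big(\sum_{x=1}^N Y_x\Big)^2}\ll N\sum_{h=0}^\infty\min(1,NC^{-h})\ll N\log N .
\]
By \eqref{eq:groups}, this proves the proposition.
\end{proof}

\section{Almost everywhere convergence: Proof of Theorem~\ref{thm:reduction}}\label{sec:ae}

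\subsection{Preparations}\label{sec:prep}
The following standard facts hold for any real sequence $\{\theta_x\}_{x=1}^\infty$.

\begin{lem}\label{lem:squares}
If $R_2(s,m^2)\to2s$ as $m\to\infty$ for every rational $s>0$, then the pair correlation is Poissonian.
\end{lem}

\begin{proof}
Given a real $s>0$, choose rationals $0<s_1<s<s_2$. If $m^2\le N<(m+1)^2$ and $m$ is large, then $s_1/m^2\le s/N\le s_2/(m+1)^2$. Comparing the sets of pairs being counted, we find
\[
m^2R_2(s_1,m^2)\le NR_2(s,N)\le (m+1)^2R_2\big(s_2,(m+1)^2\big).
\]
So the lower and upper limits of $R_2(s,N)$ lie in $[2s_1,2s_2]$. Let $s_1,s_2\to s$.
\end{proof}

\begin{remark}
Poissonian pair correlation as defined here gives the form used in \cite{RT}:
\begin{equation}\label{eq:test}
\frac1N\sum_{1\le x\ne y\le N}\ \sum_{j\in\Z}f\big(N(\theta_x-\theta_y+j)\big)\longrightarrow\int_\R f(w)\,dw
\end{equation}
whenever $f\in C_c^\infty(\R)$ or $f$ is the indicator function of a bounded interval. Indeed, the left side is $\int f\,d\mu_N$ for an even positive measure $\mu_N$, and $\mu_N([-s,s])=R_2(s,N)$ once $N>2s$. Taking $s$ arbitrarily small shows that $\mu_N(\{0\})\to0$. By symmetry, $\mu_N((b,c])=\mu_N([-c,-b))\to c-b$ for $0\le b<c$. Squeezing $f$ between step functions gives \eqref{eq:test}.
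\end{remark}

\subsection{Proof of Theorem~\ref{thm:reduction}}
For each $s>0$, Proposition~\ref{prop:variance} and the convergence of $\sum_m m^{-2}\log m$ show that
\[
\int_J\ \sum_{m=1}^\infty|R_2(s,m^2)-2s|^2\,d\alpha<\infty .
\]
The series is therefore finite for almost all $\alpha\in J$, and for those $\alpha$ we have $R_2(s,m^2)\to2s$. Remove from $J$ the exceptional null sets belonging to the countably many rational $s$. Lemma~\ref{lem:squares} applies to every remaining $\alpha$. \qed

\section{Lacunary sequences}\label{sec:lacunary}

Since $\R$ is a countable union of intervals of length one, Theorem~\ref{thm:lacunary} follows from Theorem~\ref{thm:reduction} and the next proposition.

\begin{prop}\label{prop:mixing}
A sequence of positive reals with $a(x+1)\ge Ca(x)$ for all $x\ge1$, where $C>1$, satisfies \eqref{mix} on every interval $J$ of length one. The implied constant depends only on $C$ and $a(1)$.
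\end{prop}

\begin{proof}
Put $d=a(x)-a(y)$ and $d'=a(x')-a(y')$; both are positive. The function $\chi^t_{x,y}$ and the constant $2t$ are non-negative, have period $1/d$, and have the same integral $2t/d$ over a period. In the integral of their difference over a bounded interval $I$ the complete periods cancel, and on what is left each of the two has integral between $0$ and $2t/d$. Hence
\begin{equation}\label{eq:period}
\Big|\int_I\big(\chi^t_{x,y}(\alpha)-2t\big)\,d\alpha\Big|\le\frac{2t}{d}.
\end{equation}
The set where $\chi^u_{x',y'}=1$ is the union of the intervals $[(n-u)/d',(n+u)/d']$, $n\in\Z$. As $u\le1/2$, their interiors are disjoint, and at most $d'+2$ of them meet $J$. Applying \eqref{eq:period} to their intersections with $J$ bounds the left side of \eqref{mix} by $2t(d'+2)/d$. Finally, $d'\le a(x')$ and $d\ge a(x)-a(x-1)\ge(1-1/C)\,a(x)$, so
\[
\frac{d'+2}{d}\le\frac{1+2/a(1)}{1-1/C}\cdot\frac{a(x')}{a(x)}\le\frac{1+2/a(1)}{1-1/C}\cdot C^{x'-x}. \qedhere
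\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} C. Aistleitner and S. Baker, \emph{On the pair correlations of powers of real numbers}, Israel J. Math. 242 (2021), 243--268; arXiv:1910.01437.

\bibitem{AEM} C. Aistleitner, D. El-Baz and M. Munsch, \emph{A pair correlation problem, and counting lattice points with the zeta function}, Geom. Funct. Anal. 31 (2021), 483--512.

\bibitem{ALL} C. Aistleitner, G. Larcher and M. Lewko, \emph{Additive energy and the Hausdorff dimension of the exceptional set in metric pair correlation problems}, with an appendix by J. Bourgain, Israel J. Math. 222 (2017), 463--485.

\bibitem{BT} S. Baker and M. Todd, \emph{Pair correlation statistics for dynamical systems}, arXiv:2606.17880.

\bibitem{BPT} I. Berkes, W. Philipp and R. Tichy, \emph{Pair correlations and $U$-statistics for independent and weakly dependent random variables}, Illinois J. Math. 45 (2001), 559--580.

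\bibitem{CY} S. Chaubey and N. Yesha, \emph{The distribution of spacings of real-valued lacunary sequences modulo one}, Mathematika 68 (2022), 416--428.

\bibitem{HW} M. Holland and C. Wilson, \emph{Fine statistical properties of exponential sequences modulo one}, arXiv:2612.01574.

\bibitem{KW} B. Kerr and H. Wang, \emph{Metric Poissonian pair correlation for real sequences and energy estimates}, arXiv:2506.17031.

\bibitem{RS} Z. Rudnick and P. Sarnak, \emph{The pair correlation function of fractional parts of polynomials}, Comm. Math. Phys. 194 (1998), 61--70.

\bibitem{RT} Z. Rudnick and N. Technau, \emph{The metric theory of the pair correlation function of real-valued lacunary sequences}, Illinois J. Math. 64 (2020), 583--594; arXiv:2001.08820.

\bibitem{RZ} Z. Rudnick and A. Zaharescu, \emph{A metric result on the pair correlation of fractional parts of sequences}, Acta Arith. 89 (1999), 283--293.

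\end{thebibliography}

\end{document}
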